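\documentclass[pra,onecolumn,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Nearly Optimal Simulation of Arbitrary Quantum States by Classical Fields Modulated with Pseudorandom Phase Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an additive polynomial, the number $N_n$ of orthogonal phase sequences with which $n$ two-mode classical fields can simulate every $n$-qubit state. This number equals the maximal tensor rank of $n$ qubits, and we prove that $2^n/(n+1)\le N_n\le 2^n/(n+1)+5n^3$. The linear scaling claimed earlier is therefore impossible, and the best known upper bound is asymptotically halved. We also prove that every state has squared overlap at least $(n+1)/(\ee\,2^n)$ with some product state. This raises the guaranteed signal power of the simulation by a factor of order $n$, is optimal up to a factor of order $\ln n$, and shows that the geometric measure of entanglement cannot stay within a constant of $n$. Finally, we construct an exact simulation that meets both bounds up to constant factors and is stable under demodulation errors.
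\end{abstract}

\maketitle

\section{Introduction}

Classical waves can be superposed, and they have long been used to imitate quantum systems. Their cost is the central question. Spreeuw's optical scheme needs exponentially many beams \cite{Spreeuw}, and the signal emulator of La Cour and Ott needs $2^n$ tones for $n$ qubits \cite{LaCour}. Castillo Valle \emph{et al.} encode a state in the time average of a product of $n$ two-component signals \cite{Wavebit}. Their direct encoding of an arbitrary state also uses one carrier for each basis state. Known efficient simulations apply to restricted families, such as states with little entanglement \cite{Vidal}.

Fu and Sun proposed to label $n$ two-mode fields with the pseudorandom phase sequences (PPSs) used in code division multiple access, and to rebuild the state by cyclically permuting the demodulated data \cite{FuSun}. They treated the product, Bell, GHZ and W states, and asserted that $n$ sequences suffice for every state. Later work developed the scheme and added an average over the sequence period \cite{Fu2,Fu3}. We shall see that the assertion fails for all $n\ge5$. The question is then what the simulation really costs.

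Two problems on tensors govern the answer. The first is the maximal tensor rank of $n$ qubits \cite{BFZ}. A generic state has rank $\lceil 2^n/(n+1)\rceil$ \cite{CGG11}, but special states can have larger rank. The best general upper bound known to us is $2\lceil 2^n/(n+1)\rceil$, due to Blekherman and Teitler \cite{BT}. In the opposite regime of three parties of large dimension $D$, Buczy\'nski and Micha{\l}ek recently proved that the maximal rank is $D^2/3+O(D^{3/2})$, which matches the generic rank to leading order \cite{BM}.

The second problem concerns $\Lambda(\Psi)$, the largest overlap of a state $\Psi$ with a product state. Every state has $\Lambda^2\ge 2^{1-n}$, while random states have $\Lambda^2$ of order $n\ln n/2^n$ \cite{AS,DM}. The exact result for four qubits \cite{PG} improves the lower bound only to $(32/9)2^{-n}$. Aubrun and Szarek asked whether there are states with $\Lambda^2=O(2^{-n})$ \cite[Sec.~8.5]{AS}.

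In this paper we show that the number $N_n$ of sequences needed to simulate all $n$-qubit states exactly satisfies
\begin{equation}
\frac{2^n}{n+1}\le N_n\le\frac{2^n}{n+1}+5n^3 . \label{main}
\end{equation}
The factor of two between the known bounds is thus replaced by an exponentially small relative error. We then show that every state obeys $\Lambda^2\ge(n+1)/(\ee\,2^n)$. This answers the question of Aubrun and Szarek in the negative, and it fixes the signal power of the simulation up to a logarithm. Lastly, we obtain short sequences and a strong signal in a single construction.

Section~\ref{s2} fixes the notation. Section~\ref{s3} relates the simulation to tensor rank and treats special states and special values of $n$. Section~\ref{s4} extends the simulation to every $n$ and analyzes its efficiency. Section~\ref{s5} concludes.

\section{Preliminary knowledge}\label{s2}

This section describes the phase sequences, the facts about product vectors that we need, and the modulation and demodulation of the fields.

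\subsection{Phase sequences and their properties}

We use $N$ real sequences $\lambda^{(j)}$, $j\in\mathbb{Z}_N$, each of length $N$, such that
\begin{equation}
\frac1N\sum_{k=1}^N \ee^{\ii(\lambda^{(j)}_k-\lambda^{(l)}_k)}=\delta_{jl}. \label{orth}
\end{equation}
The zero-padded shifts of an m-sequence over a prime field, together with the zero sequence, give such a family when $N$ is a prime power. The choice $\lambda_k^{(j)}=2\pi jk/N$ works for every $N$. Only Eq.~(\ref{orth}) is used below, and we call any such family a set of PPSs. No more than $N$ sequences of length $N$ can be orthogonal, so $N$ measures both the number of sequences and the time they take.

\subsection{Classical fields and product vectors}

The two modes of a field are written $\ket0$ and $\ket1$, and $V_m=(\C^2)^{\otimes m}$. A \emph{state} is a unit vector. A \emph{product vector} is $\phi=u_1\otimes\cdots\otimes u_m$, with no normalization. The \emph{rank} of a vector is the least number of product vectors that sum to it. The bit string whose only $1$ is in position $i$ is denoted $e_i$.

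The \emph{tangent space} $T\phi$ is spanned by the $2m$ vectors obtained by replacing one factor of $\phi$ by $\ket0$ or $\ket1$. It is the image of the differential of $(u_1,\dots,u_m)\mapsto\phi$. It contains $\phi$ and has dimension at most $m+1$, with equality if $\phi\neq0$. For a bit string $y$,
\begin{equation}
T(\phi\otimes\ket y)=T\phi\otimes\ket y+\sum_i\C\,\phi\otimes\ket{y\oplus e_i}. \label{tan}
\end{equation}

Two elementary facts will be used repeatedly.

(F1) Suppose finitely many vectors depend polynomially on some parameters. Their span has its largest dimension outside the common zeros of certain minors, that is, for \emph{generic} parameters. One choice of parameters therefore gives a lower bound on the generic dimension. Finitely many generic conditions can be met at once.

(F2) If a subspace of $V_m$ has codimension at least $b$, then some $b$ product vectors raise its dimension by $b$. Suitable basis states will do.

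\subsection{Modulation and demodulation of the fields}

In time slot $k$, the $i$th field is
\begin{equation}
\psi_i(k)=\sum_{j\in\mathbb{Z}_N}\ee^{\ii\lambda_k^{(j)}}M_i^j,\qquad M_i^j\in\C^2 . \label{field}
\end{equation}
Quadrature demodulation against $\lambda^{(j)}$ returns $M_i^j=N^{-1}\sum_k\ee^{-\ii\lambda_k^{(j)}}\psi_i(k)$. Following Ref.~\cite{FuSun}, we call $M$ the mode status matrix. That work takes $N=n$ and records only which entries are present. We allow any $N$ and any complex entries, so our lower bounds cover its scheme. By Eq.~(\ref{orth}) the sequences form a basis of $\C^N$, so every waveform has the form (\ref{field}).

\section{Classical simulation of multiparticle states}\label{s3}

We first identify the states that a given set of PPSs can produce. We then reduce the simulation of all states to the choice of one reference vector, and apply the reduction to Hamming codes.

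\subsection{Modulated fields and tensor rank}

There are two readouts to consider. The sequence permutation mechanism \cite{FuSun} sums over cyclic shifts:
\begin{equation}
\Psi_{\rm perm}=\sum_{r\in\mathbb{Z}_N}M_1^{1+r}\otimes M_2^{2+r}\otimes\cdots\otimes M_n^{n+r}. \label{perm}
\end{equation}
The time average \cite{Fu3,Wavebit} is
\begin{equation}
\Psi_{\rm av}=\frac1N\sum_{k=1}^N\psi_1(k)\otimes\cdots\otimes\psi_n(k). \label{av}
\end{equation}
Demodulating the product against a reference PPS is a case of Eq.~(\ref{av}), since the reference phase can be absorbed into $\psi_1$. The fields \emph{simulate} a state if the readout is a nonzero multiple of it.

\begin{lemma}\label{rank}
With either readout, a state can be simulated with $N$ PPSs if and only if its rank is at most $N$.
\end{lemma}

\begin{proof}
Both readouts are sums of $N$ product vectors. Conversely, let $\Psi=\sum_{r=1}^N u_{r,1}\otimes\cdots\otimes u_{r,n}$. For Eq.~(\ref{perm}), put $M_i^{i+r}=u_{r,i}$. This is consistent because $r\mapsto i+r$ is a bijection of $\mathbb{Z}_N$. For Eq.~(\ref{av}), put $\psi_i(k)=u_{k,i}$.
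\end{proof}

Hence $N_n$, the least $N$ that serves for all states, is the maximal rank in $V_n$.

\subsection{Reconstruction of all states from one reference vector}

\begin{lemma}\label{ref}
Let $\phi_1,\dots,\phi_R\in V_n$ be product vectors with sum $G$, and let $d$ be the codimension of $T\phi_1+\cdots+T\phi_R$. Then $N_n\le R+d+\rk G$.
\end{lemma}

\begin{proof}
Choose basis states $\ket{x_1},\dots,\ket{x_d}$ that complete the sum of the tangent spaces to $V_n$. Consider the map
\[
(u,z)\mapsto\sum_{r=1}^R u_{r,1}\otimes\cdots\otimes u_{r,n}+\sum_{l=1}^d z_l\ket{x_l}.
\]
At the given factors and $z=0$, its value is $G$ and its differential is onto. By the implicit function theorem, its image contains a neighborhood of $G$. For any $\Psi$, the vector $G+\tau\Psi$ therefore has rank at most $R+d$ when $\tau\ne0$ is small. Now subtract $G$ and divide by $\tau$.
\end{proof}

For generic $G$ this is the argument of Ref.~\cite{BT}, and the term $\rk G$ causes the factor of two. The use of a special $G$ is akin to the regular decompositions of zero in Ref.~\cite{BM}, and we claim no novelty for the lemma. The task is to find about $2^n/(n+1)$ product vectors whose tangent spaces nearly fill $V_n$ but whose sum has only polynomial rank.

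\subsection{Classical simulation of several typical states}

\subsubsection{Product, Bell, GHZ and W states}

A product state has rank one. Bell and GHZ states have rank two, and the $n$-qubit W state is a sum of $n$ basis states. Lemma~\ref{rank} thus accounts for all the examples in Ref.~\cite{FuSun}.

\subsubsection{Code states}

Given $s\ge1$, let $p=2^q$ be the least power of two larger than $s$, so that $p\le2s$. Fix distinct nonzero vectors $h_1,\dots,h_s\in\mathbb{F}_2^q$. Define the \emph{color} of $y\in\{0,1\}^s$ to be its syndrome $\gamma(y)=\sum_iy_ih_i$. Then $y$ and its $s$ neighbors $y\oplus e_i$ have pairwise different colors. Orthogonality of characters gives, for each color $g$,
\begin{equation}
\sum_{y:\,\gamma(y)=g}\ket y=\frac1p\sum_{\xi\in\mathbb{F}_2^q}(-1)^{\xi\cdot g}\bigotimes_{i=1}^s\left(\ket0+(-1)^{\xi\cdot h_i}\ket1\right). \label{code}
\end{equation}
A color class has exponentially many words, yet their superposition has rank at most $p$.

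\subsubsection{Arbitrary states of $2^q-1$ qubits}

Take $s=n=2^q-1$. The words of color zero form the Hamming code. There are $2^n/(n+1)$ of them, and their balls of radius one partition the cube. The space $T\ket y$ is spanned by the ball around $y$, so the tangent spaces at the codewords fill $V_n$. This link between perfect codes and generic rank is well known \cite{CGG02}. By Eq.~(\ref{code}), the sum of the codewords also has rank at most $n+1$. Lemma~\ref{ref} gives
\begin{equation}
N_n\le\frac{2^n}{n+1}+n+1\qquad(n=2^q-1). \label{hamming}
\end{equation}

\section{Generalization of the simulation and its efficiency}\label{s4}

We now remove the restriction on $n$. We then discuss the efficiency in sequence length and in signal strength, combine the two, and illustrate the construction.

\subsection{Generalization to any number of qubits}

For other $n$ there is no perfect code. We replace it by layers of shortened codes of decreasing length, each attached to generic product vectors on the remaining qubits. Each layer fills most of the space that the previous layers leave empty. We first fix the sizes of the layers.

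Let $n\ge15$ and $m_0=\lfloor\log_2(n+1)\rfloor\ge4$. For $m_0\le m\le n-2$ define
\begin{equation}
\begin{aligned}
\theta_m&=\frac{n}{n-1-m},&\qquad \nu_m&=\max\left\{0,\left\lfloor\frac{2^m}{n+1}-\theta_m\right\rfloor\right\},\\
\epsilon_m&=\frac{2^m}{n+1}-\nu_m,& a_m&=\lceil\epsilon_m\rceil .
\end{aligned}\label{sizes}
\end{equation}
For $m>m_0$ put $\mu_m=\nu_m-2\nu_{m-1}$.

\begin{lemma}\label{num}
These numbers satisfy:

(a) $\nu_{m_0}=0$, $a_{m_0}=1$, and $0<\epsilon_m<\theta_m+1$;

(b) $0\le\mu_m<2+n/(n-m)$ and $a_{m-1}=\lceil(a_m+\mu_m)/2\rceil$;

(c) $(n+1)\nu_m+(m+2)a_m\le2^m$.
\end{lemma}

\begin{proof}
We have $1<\theta_{m-1}\le\theta_m\le2\theta_{m-1}$. If $2^m/(n+1)\ge\theta_m$, then $\theta_m\le\epsilon_m<\theta_m+1$. Otherwise $\nu_m=0$ and $\epsilon_m=2^m/(n+1)<\theta_m$. Since $2^{m_0}\le n+1$, this proves (a).

If $\nu_{m-1}=0$, then clearly $\mu_m\ge0$. If $\nu_{m-1}>0$, the integer $2\nu_{m-1}$ is at most $2^m/(n+1)-2\theta_{m-1}\le2^m/(n+1)-\theta_m$, and again $\mu_m\ge0$. Next, $2\epsilon_{m-1}=\epsilon_m+\mu_m$. Taking ceilings gives the formula for $a_{m-1}$. If $\mu_m>0$, then $\nu_m>0$ and $\epsilon_m\ge\theta_m\ge\theta_{m-1}$. Hence $\mu_m=2\epsilon_{m-1}-\epsilon_m<\theta_{m-1}+2$, which completes (b).

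Part (c) says that $(m+2)a_m\le(n+1)\epsilon_m$. If $\epsilon_m\ge\theta_m$, then $m+2\le n\le(n-1-m)\epsilon_m$, so
\[
(m+2)a_m\le(m+2)\epsilon_m+(m+2)\le(n+1)\epsilon_m .
\]
Suppose instead that $\epsilon_m=2^m/(n+1)<\theta_m$. The ratio $2^m/\theta_m$ is nondecreasing in $m$. At $m_1=\lfloor n/2\rfloor-1$ we have $\theta_{m_1}\le2\le2^{m_1}/(n+1)$, because $n\ge15$. So $m<m_1$, $\theta_m\le2$ and $a_m\le2$. As $m\ge4$, we get $(m+2)a_m\le2(m+2)\le2^m=(n+1)\epsilon_m$.
\end{proof}

We now build layer $m$, for $m_0<m\le n-2$. Color the strings $y\in\{0,1\}^{n-m}$ of the last $n-m$ qubits as above, by a map $\gamma_m$ with $p_m\le2(n-m)$ colors. For each color $g$ and each $l=1,\dots,\mu_m$, take a product vector $\phi_{m,g,l}\in V_m$. All factors of all these vectors are independent parameters. The layer consists of the vectors
\begin{equation}
\phi_{m,\gamma_m(y),l}\otimes\ket y,\qquad y\in\{0,1\}^{n-m},\quad 1\le l\le\mu_m . \label{layer}
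\end{equation}
By Eq.~(\ref{tan}), their tangent spaces sum to $\bigoplus_yU_{m,y}\otimes\ket y$, where
\begin{equation}
U_{m,y}=\sum_{l=1}^{\mu_m}T\phi_{m,\gamma_m(y),l}+\sum_{l=1}^{\mu_m}\sum_{i=1}^{n-m}\C\,\phi_{m,\gamma_m(y\oplus e_i),l}. \label{U}
\end{equation}
The colors in Eq.~(\ref{U}) are pairwise different, so no parameter occurs in two of its summands. This is the purpose of the coloring. Also $\dim U_{m,y}\le\mu_m(m+1)+\mu_m(n-m)=(n+1)\mu_m$.

The tangent spaces of all layers up to $m$ sum to $\bigoplus_yW_{m,y}\otimes\ket y$, where $W_{m_0,y}=0$ and
\begin{equation}
W_{m,y}=W_{m-1,0y}\otimes\ket0+W_{m-1,1y}\otimes\ket1+U_{m,y}\subseteq V_m . \label{W}
\end{equation}
Induction gives $\dim W_{m,y}\le(n+1)\nu_m$. The next lemma shows that equality holds, with room to spare. Its proof adapts the splitting technique of Abo, Ottaviani and Peterson \cite{AOP} to our layers, in which parameters are shared between many points.

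\begin{lemma}\label{ind}
Let $m_0\le m\le n-2$ and $y\in\{0,1\}^{n-m}$. For generic parameters and generic further product vectors $\chi_1,\dots,\chi_{a_m}\in V_m$,
\begin{equation}
\dim\left(W_{m,y}+T\chi_1+\cdots+T\chi_{a_m}\right)=(n+1)\nu_m+(m+1)a_m . \label{dim}
\end{equation}
\end{lemma}

\begin{proof}
The right side is an upper bound, so by (F1) it suffices to attain it once. For $m=m_0$ the space is a single tangent space, and the claim holds.

Let $m>m_0$, and assume the claim for $m-1$. Set aside the $\mu_m(n-m)$ lines in Eq.~(\ref{U}). What remains is the first two terms of Eq.~(\ref{W}), together with $t=a_m+\mu_m$ tangent spaces at product vectors with independent parameters. Put $t_0=\lceil t/2\rceil$ and $t_1=\lfloor t/2\rfloor$. Both are at most $a_{m-1}$ by Lemma~\ref{num}(b).

Set the last factor of $t_0$ of these vectors to $\ket0$, and the last factor of the other $t_1$ to $\ket1$. They become $\chi'_{b,l}\otimes\ket b$, with $b\in\{0,1\}$ and $\chi'_{b,l}\in V_{m-1}$. By Eq.~(\ref{tan}), the remaining space is now $X_0\otimes\ket0\oplus X_1\otimes\ket1$, where
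\[
X_b=W_{m-1,by}+\sum_{l=1}^{t_b}T\chi'_{b,l}+\sum_{l=1}^{t_{1-b}}\C\,\chi'_{1-b,l}.
\]
By the induction hypothesis, the first two terms generically span dimension $(n+1)\nu_{m-1}+mt_b$. The parameters in the last term occur nowhere else in $X_b$. Moreover, Lemma~\ref{num}(c) at $m-1$ gives
\[
(n+1)\nu_{m-1}+mt_b+t_{1-b}\le(n+1)\nu_{m-1}+(m+1)a_{m-1}\le2^{m-1}.
\]
By (F2), $X_b$ can therefore have dimension $(n+1)\nu_{m-1}+mt_b+t_{1-b}$. By (F1), this happens for both values of $b$ at once. The remaining space then has dimension $2(n+1)\nu_{m-1}+(m+1)t$.

Now restore the lines that were set aside. Their parameters are still free. If each line adds one dimension, the total is
\[
2(n+1)\nu_{m-1}+(m+1)(a_m+\mu_m)+(n-m)\mu_m=(n+1)\nu_m+(m+1)a_m .
\]
This is at most $2^m$ by Lemma~\ref{num}(c), so (F2) lets us attain it.
\end{proof}

\begin{theorem}\label{T1}
For every $n\ge1$, every $n$-qubit state has rank at most $2^n/(n+1)+5n^3$. It can be simulated exactly by $n$ fields with at most that many PPSs.
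\end{theorem}

\begin{proof}
For $n\le14$, expanding in a basis of $n-1$ qubits gives $N_n\le2^{n-1}\le5n^3$. For $n\ge15$, apply Lemma~\ref{ref} to all the vectors (\ref{layer}), with generic parameters. Their number is
\[
R=\sum_m\mu_m2^{n-m}=4\nu_{n-2}\le\frac{2^n}{n+1}.
\]
By Lemma~\ref{ind}, each of the four spaces $W_{n-2,y}$ has dimension $(n+1)\nu_{n-2}$. Since $\theta_{n-2}=n$, Lemma~\ref{num}(a) gives
\[
d=2^n-(n+1)R=4(n+1)\epsilon_{n-2}<4(n+1)^2 .
\]
The sum of the vectors is
\[
G=\sum_m\sum_{g}\sum_{l=1}^{\mu_m}\phi_{m,g,l}\otimes\sum_{y:\,\gamma_m(y)=g}\ket y .
\]
Using Eq.~(\ref{code}) and Lemma~\ref{num}(b), with $s=n-m$, we find
\[
\rk G\le\sum_m\mu_mp_m^2\le\sum_{s=1}^{n-1}\left(2+\frac ns\right)4s^2\le\frac{14}{3}n^3 .
\]
Finally, $4(n+1)^2\le n^3/3$ for $n\ge15$, so $d+\rk G\le5n^3$.
\end{proof}

Every step also works over $\mathbb{R}$. The same bound therefore holds for real states and real product vectors.

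\subsection{Efficiency in sequence length}

The matching lower bound is the standard parameter count. A product vector is a scalar times $n$ factors, each having one coordinate equal to $1$. The vectors of rank at most $N$ are thus covered by finitely many polynomial images of $\C^{N(n+1)}$. If $N(n+1)<2^n$, they have measure zero. Hence almost every state needs at least $2^n/(n+1)$ sequences, and Eq.~(\ref{main}) follows.

In particular, $n$ sequences miss almost every state once $n\ge5$. Reference~\cite{FuSun} also allows Eq.~(\ref{perm}) to be applied separately to the diagonal blocks of $M$. With more than one block the output factorizes across a cut, and such states also have measure zero. The induction in that paper superposes the fields of two smaller simulations. It overlooks that the readout is multilinear in the fields, so the output need not be the superposition of the two outputs.

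Other readouts cannot help much. The matrix $M$ has $4nN$ real parameters. Any locally Lipschitz rule on it, followed by complex rescaling, has an image of dimension at most $4nN+2$. To reach all states it needs $N\ge(2^n-1)/(2n)$. Theorem~\ref{T1} is therefore within a factor $2+o(1)$ of every such rule.

\subsection{Efficiency in signal strength}

Consider the time average with fields of bounded intensity, $\|\psi_i(k)\|\le1$. If $\Psi_{\rm av}=\eta\Psi$ for a state $\Psi$ and some $\eta>0$, we call $\eta$ the \emph{gain}. The output power is then $\eta^2$. Let $\eta(\Psi)$ be the supremum of the gain over all $N$ and all such fields, and let $\eta_n=\inf_\Psi\eta(\Psi)$.

Any decomposition yields such fields. Let $\Psi=\sum_{r=1}^R\phi_r$ with nonzero product vectors $\phi_r$, let $S=\sum_r\|\phi_r\|$, and let $L$ be a positive integer. Split $\phi_r$ into $\lceil L\|\phi_r\|/S\rceil$ equal parts. There are at most $L+R$ parts in all, each of norm at most $S/L$. Multiply them by $L/S$, send one in each slot, and leave any spare slots dark. This achieves
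\begin{equation}
N=L+R,\qquad\eta=\frac{L}{(L+R)S}. \label{gain}
\end{equation}

Recall that $\Lambda(\Psi)$ is the maximum of $|\langle\phi|\Psi\rangle|$ over unit product vectors $\phi$.

\begin{theorem}\label{T2}
Every $n$-qubit state satisfies $\Lambda(\Psi)^2\ge(n+1)/(\ee\,2^n)$. Moreover,
\begin{equation}
\frac{n+1}{\ee\,2^n}\le\eta_n^2\le(1+o(1))\frac{n\ln n}{2^n}. \label{power}
\end{equation}
\end{theorem}

\begin{proof}
Write $\Psi_x=\langle x|\Psi\rangle$. Each string lies in exactly $n+1$ balls of radius one. So some $x$ has
\[
|\Psi_x|^2+\sum_i|\Psi_{x\oplus e_i}|^2\ge(n+1)2^{-n}.
\]
After flipping bits we may take $x=0$. Let $w=(\Psi_{e_1},\dots,\Psi_{e_n})$, and choose a unit vector $u\in\C^n$ with $\sum_i\bar u_iw_i=\|w\|$. For $|z|=1$ put
\[
\phi(z)=\bigotimes_{i=1}^n\left(\ket0+zu_i\ket1\right),\qquad\|\phi(z)\|^2=\prod_i(1+|u_i|^2)\le\ee .
\]
Then $\langle\phi(z)|\Psi\rangle=\Psi_0+\|w\|\bar z+\cdots$ is a polynomial in $\bar z$. By Parseval's identity, its mean square on the unit circle is at least $|\Psi_0|^2+\|w\|^2\ge(n+1)2^{-n}$. Some $z$ attains the mean, and normalizing $\phi(z)$ proves the first claim.

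To pass to the gain we use a standard duality \cite{DFLW}. Let $K$ be the convex hull of the unit product vectors. It is compact, and its support function on unit vectors is $\Lambda$. So $K$ contains the ball of radius $\rho=\min_\Psi\Lambda(\Psi)$. Every state then has a decomposition with $S\le1/\rho$, and letting $L\to\infty$ in Eq.~(\ref{gain}) gives $\eta_n\ge\rho$. Conversely, $\eta=\langle\Psi|\Psi_{\rm av}\rangle\le\Lambda(\Psi)$ by Eq.~(\ref{av}). Thus $\eta_n=\rho$.

Dartois and McKenna proved that a uniformly random $n$-qubit state has $\Lambda^2\le(1+o(1))\,n\ln n/2^n$ with probability tending to one \cite{DM}. This gives the upper bound.
\end{proof}

Improving a product state through the amplitudes at distance one is also a step in the learning algorithm of Ref.~\cite{Bakshi}. Here we average over all centers to obtain a bound valid for every state. It exceeds $(32/9)2^{-n}$ for all $n\ge9$. For the geometric measure $E=-\log_2\Lambda^2$, it gives
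\begin{equation}
n-\log_2(n\ln n)-o(1)\le\max_\Psi E(\Psi)\le n-\log_2(n+1)+\log_2\ee .
\end{equation}

\subsection{A simulation that is both short and stable}

Theorem~\ref{T1} does not control the size of its terms, and Theorem~\ref{T2} does not control their number. We now control both. We use a theorem of Cooper, Ellis and Kahng \cite{CEK}, stated with all bits complemented. There is an absolute constant $\beta$ such that, for every $n$, some set $\mathcal C\subseteq\{0,1\}^n$ of size at most $\beta2^n/n$ has the following property: every string arises from a word of $\mathcal C$ by changing at most one $0$ to $1$.

Elimination by weight along such a covering is known for polynomial normal forms of Boolean functions \cite{Kir}. We add a choice of phases that prevents the corrections from accumulating.

\begin{theorem}\label{T3}
Every $n$-qubit state is a sum of $R\le2\beta2^n/n$ product vectors $\phi_r$ with $\sum_r\|\phi_r\|^2\le15$. It can be simulated exactly by fields of bounded intensity with
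\begin{equation}
N\le4\beta\,\frac{2^n}{n},\qquad\eta^2\ge\frac{1}{120\beta}\,\frac{n}{2^n}.
\end{equation}
\end{theorem}

\begin{proof}
Assign each string outside $\mathcal C$ to one codeword that covers it. This partitions the cube into cells $B_c=\{c\}\cup\{c\oplus e_i:i\in I_c\}$, where $I_c$ is a set of zero positions of $c$. Start with the residual $\Theta=\Psi$, and treat the codewords in order of nondecreasing weight $|c|$.

At the codeword $c$, let $\alpha=\Theta_c$, $w=(\Theta_{c\oplus e_i})_{i\in I_c}$ and $\omega=\|w\|$. If $\omega=0$, subtract $\alpha\ket c$ from $\Theta$. Otherwise put $u=w/\omega$. For $|z|=1$, let $\phi(z)$ be the product vector with factor $\ket0+zu_i\ket1$ for $i\in I_c$ and factor $\ket{c_i}$ elsewhere. Subtract from $\Theta$ the two product vectors on the left of
\begin{equation}
\omega\bar z\,\phi(z)+(\alpha-\omega\bar z)\ket c=\alpha\ket c+\sum_{i\in I_c}w_i\ket{c\oplus e_i}+\Delta(z). \label{step}
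\end{equation}
Here, with $e_J$ the indicator string of $J$,
\[
\Delta(z)=\omega\sum_{J\subseteq I_c,\ |J|\ge2}z^{|J|-1}\Big(\prod_{i\in J}u_i\Big)\ket{c\oplus e_J}.
\]
Its squared norm is $\omega^2\left[\prod_i(1+|u_i|^2)-2\right]\le(\ee-2)\omega^2$.

The new residual is $\Theta'-\Delta(z)$, where $\Theta'$ is $\Theta$ with its entries on $B_c$ set to zero. The vector $\Delta(z)$ is supported on weights at least $|c|+2$. The cell $B_c$ and all earlier cells have weights at most $|c|+1$. So a cleared cell stays cleared, and the final residual is zero. We have used at most $2|\mathcal C|$ product vectors.

The mean of $\Delta(z)$ over the $n$th roots of unity is zero. For one of these roots, which we choose as $z$,
\[
\|\Theta'-\Delta(z)\|^2\le\|\Theta'\|^2+(\ee-2)\omega^2=\|\Theta\|^2-\left(|\alpha|^2+\delta\omega^2\right),\qquad\delta=3-\ee>0 .
\]
The same decrease holds when $\omega=0$. Summing over the steps gives $\sum_c(|\alpha_c|^2+\delta\omega_c^2)\le1$.

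By the Cauchy--Schwarz inequality, the squared norms of the two vectors in Eq.~(\ref{step}) add up to at most
\[
\ee\,\omega^2+(|\alpha|+\omega)^2\le\left(\frac{\ee}{\delta}+1+\frac1\delta\right)\left(|\alpha|^2+\delta\omega^2\right)=\frac4\delta\left(|\alpha|^2+\delta\omega^2\right).
\]
Since $4/\delta<15$, the first claim follows. Then $S\le\sqrt{15R}$. Equation~(\ref{gain}) with $L=R$ gives $N=2R$ and $\eta^2\ge1/(60R)$.
\end{proof}

Given $\mathcal C$, this procedure is deterministic and takes a number of arithmetic steps polynomial in $2^n$. It also makes the permutation readout stable. Load the decomposition into $M$ as in Lemma~\ref{rank}. Suppose the demodulated entries acquire independent errors of mean zero and mean square norm at most $\sigma^2\|M_i^j\|^2$. Each entry occurs in only one term of Eq.~(\ref{perm}). The terms are therefore independent and unbiased, and the noisy output $\widetilde\Psi$ obeys
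\begin{equation}
\mathbb{E}\,\|\widetilde\Psi-\Psi\|^2\le\left[(1+\sigma^2)^n-1\right]\sum_r\|\phi_r\|^2\le15\left(\ee^{n\sigma^2}-1\right).
\end{equation}
A relative precision of order $1/\sqrt n$ per entry thus suffices for a small constant error, although there are exponentially many entries.

\subsection{Illustration of the sequence lengths}

For $n=15$, Eq.~(\ref{hamming}) gives $2048\le N_{15}\le2064$, whereas the bound of Ref.~\cite{BT} is $4096$. For $n=20$, Eq.~(\ref{sizes}) gives $\nu_4=\nu_5=0$ and the following layers:
\[
\begin{array}{c|ccccccccccccc}
m&6&7&8&9&10&11&12&13&14&15&16&17&18\\ \hline
\nu_m&1&4&10&22&46&95&192&386&776&1555&3114&6231&12463\\
\mu_m&1&2&2&2&2&3&2&2&4&3&4&3&1\\
p_m&16&16&16&16&16&16&16&8&8&8&8&4&4
\end{array}
\]
Here $R=49852$, $d=1684$ and $\rk G\le\sum_m\mu_mp_m^2=4480$. Hence $49933\le N_{20}\le56016$, compared with the earlier upper bound $99866$.

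\section{Conclusions}\label{s5}

We have shown that $n$ classical fields need $2^n/(n+1)+O(n^3)$ phase sequences to simulate all $n$-qubit states, and that this many suffice. Equivalently, the maximal and generic tensor ranks of $n$ qubits differ by at most $5n^3$. We have also shown that every state can be simulated with signal power of order $n/2^n$, which is the best possible up to a logarithm. One construction attains both orders and tolerates demodulation errors.

Three questions remain open. The first is the true size of the additive term in Eq.~(\ref{main}). The second is whether the logarithm in Eq.~(\ref{power}) is needed. The third is whether a stable simulation can reach the sharp length $(1+o(1))2^n/n$.

\end{document}
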